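# The Word Problem for Finitely Many Idempotency Relations Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider monoids presented by finitely many instances $u^n=u^{n+m}$ of a Burnside identity. We show that every finitely presented group is a maximal subgroup of a two-generator monoid presented by finitely many relations $u=u^2$. It also embeds into a two-generator monoid presented by finitely many relations $u^2=u^4$, and likewise for $u=u^3$. In particular, the word problem can be undecidable in each of these three cases. For every identity of index $n\le 2$ other than $x^2=x^3$, we give a finite set of instances with a non-regular congruence class. The identity $x^2=x^3$ is left open.

**Keywords:** word problem; Burnside semigroups; string rewriting; regular languages; tandem duplication

## 1 Introduction

In 1952, Green and Rees proved that a finitely generated monoid is finite if all of its elements are idempotent [13]. The same holds for the identity $x=x^3$. More generally, Kaďourek and Polák reduced the word problem for the identity $x=x^{1+m}$ to the word problem for free Burnside groups of exponent $m$ [15].

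For an index $n\ge 2$, the free monoids satisfying $x^n=x^{n+m}$ are infinite on two or more generators. Brzozowski asked whether, for $m=1$, their elements are nevertheless regular languages [5]. This is true for all $n\ge 3$ and all $m\ge 1$ by work of de Luca and Varricchio [7], McCammond [19], do Lago [8], and Guba [14]; see [10] for a survey. In all these cases the word problem is decidable and the maximal subgroups are cyclic. Index two behaves differently. For $m\ge 2$, do Lago found maximal subgroups which are free Burnside groups of rank $2m-1$ [9]. For $x^2=x^3$, only special cases of the word problem have been solved; see *e.g.* [21].

All these results impose the identity on every word. In this paper, we impose it on the words of a given finite set, and we ask whether the word problem remains decidable. For $x=x^2$, this is the reachability problem for a process which may duplicate any of finitely many motifs in place and may contract adjacent copies of a motif. One-directional and length-bounded processes of this kind have been studied as duplication and idempotency languages [6, 17]. A single relation $u^n=u^{n+m}$ leads to a decidable word problem, by compression to a one-relator group [1, 16]. We know of no earlier answer for several relations.

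We show that the answer is negative for $x=x^2$, for $x=x^3$, and for $x^2=x^4$, already over two letters. In each case, finitely many instances suffice to embed any finitely presented group. Among the four identities with $n,m\le 2$, this leaves only $x^2=x^3$. We do not settle that case, neither for finite sets of instances nor in Brzozowski's original form.

The main ingredients of our proof are *(i)* two block codings, under which doubling a word creates a letter that the word itself does not contain, *(ii)* a presentation of the fundamental group of a graph by idempotency-like relations, and *(iii)* an embedding of every finitely presented group into a group whose relators are squares.

Several of these ingredients have predecessors. The first coding reverses the compression of [1, 16]. The second one adapts the words in do Lago's example [9]. The relations $vv'v=v$ for the edges of a graph also occur in the work of Bondal and Zhdanovskiy [3]. Comparable results are known for free idempotent generated semigroups, where the generators are idempotent and the relations prescribe some of their products [11, 12].

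## 2 Preliminaries

Throughout, $A=\{a,b\}$. For an alphabet $V$, the set of all finite words is $V^*$ and the set of all nonempty words is $V^+$. The empty word is $\varepsilon$.

**Periodic Relations.** Let $n,m\ge 1$ and let $U\subseteq A^+$ be finite. The monoid $M_{n,m}(U)$ is the quotient of $A^*$ by the least congruence $\sim$ with
$$u^n\sim u^{n+m}\qquad\text{for all } u\in U.$$
We call $n$ the *index* and $m$ the *period*. The parameters of $\sim$ will be clear from the context. A *step* replaces one occurrence of $u^n$ by $u^{n+m}$, or conversely, for some $u\in U$. Thus $w\sim w'$ if and only if $w'$ can be reached from $w$ by finitely many steps. The *class* of $w$ is the language $\{w'\in A^*\mid w'\sim w\}$.

**Groups.** If $e$ is an idempotent of a monoid $M$, then the *maximal subgroup* at $e$ is the group of units of $eMe$. It contains every subgroup of $M$ with identity $e$.

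We use the following classical facts.

- Some finitely presented group has an undecidable word problem (Novikov [20] and Boone [4]).
- It is undecidable whether a finite presentation defines a finite group (Adian and Rabin; see [18]).
- For a finitely generated group, the set of words representing $1$ is regular if and only if the group is finite (Anisimov [2]).
- Both factors embed into an amalgamated free product; see [18].

For $m\ge 2$, a finite nonempty alphabet $V$, and a finite set $R\subseteq V^+$, we let
$$H_m(V,R)=\langle\, V\mid r^m=1\ \ (r\in V\cup R)\,\rangle .$$
All generators have finite order. Hence this presentation defines the same object whether it is read as a group presentation or as a monoid presentation.

## 3 Groups in Monoids with Finitely Many Periodic Relations

This section is devoted to the proof of the following theorem.

**Theorem 1** *Let $G$ be a finitely presented group and let $(n,m)\in\{(1,1),(1,2),(2,2)\}$. There exist a finite set $U\subseteq A^+$ and a word $e\in A^+$ with the following properties:*

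1) *$G$ embeds into the maximal subgroup of $M_{n,m}(U)$ at the class of $e$.*
2) *The word problem of $G$ is many-one reducible to the class of $e$.*

*If $(n,m)=(1,1)$, then $G$ is isomorphic to this maximal subgroup, and the class of $e$ is regular if and only if $G$ is finite. Both $U$ and $e$ are computable from a presentation of $G$.*

We first state three consequences. The first two are immediate from Theorem 1 and the facts above. The third is proved along with the theorem.

**Corollary 1** *For $(n,m)\in\{(1,1),(1,2),(2,2)\}$ there is a finite set $U\subseteq A^+$ such that $M_{n,m}(U)$ has an undecidable word problem. Indeed, one of its classes is undecidable.* □

**Corollary 2** *It is undecidable, given a finite set $U\subseteq A^+$ and a word $e$, whether the class of $e$ in $M_{1,1}(U)$ is regular.* □

**Corollary 3** *Let $n\le 2$ and $(n,m)\ne(2,1)$. There is a finite set $U\subseteq A^+$ such that $M_{n,m}(U)$ has a non-regular class. For $m\ge 2$ one can take $|U|\le n+1$.*

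Subsection 3.1 gives a criterion for recognizing a maximal subgroup (Lemma 1). Subsection 3.2 treats index one. There, a block coding (Lemma 2) realizes all finitely presented groups for $m=1$ (Proposition 1) and all groups $H_m(V,R)$ for $m\ge 2$ (Proposition 2). Subsection 3.3 realizes the groups $H_m(V,R)$ at index two (Proposition 3). Finally, Subsection 3.4 embeds every finitely presented group into some $H_2(V,R)$ (Lemma 5) and completes the proof.

### 3.1 Recognizing a Maximal Subgroup

All our constructions produce an object of the following kind.

**Definition 1** *A realization of a group $H$ in $M_{n,m}(U)$ consists of a subsemigroup $\Lambda\subseteq A^+$, a surjective homomorphism $\varphi:\Lambda\to H$, and a word $e\in\Lambda$ with $\varphi(e)=1$, such that the following hold:*

1) *$\Lambda$ is a union of classes.*
2) *For $w,w'\in\Lambda$ we have $w\sim w'$ if and only if $\varphi(w)=\varphi(w')$.*
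3) *If $z\in A^*$ and $eze$ is a prefix of a word in $\Lambda$, then $eze\in\Lambda$.*

**Lemma 1** *Let $(\Lambda,\varphi,e)$ be a realization of a finitely generated group $H$ in $M_{n,m}(U)$. Then $H$ is isomorphic to the maximal subgroup at the class of $e$. The word problem of every finitely generated subgroup of $H$ is many-one reducible to this class. If the class is regular, then $H$ is finite.*

*Proof:* By (1) and (2), the classes contained in $\Lambda$ form a subgroup isomorphic to $H$ whose identity is the class of $e$. Suppose that $z$ represents an element of the maximal subgroup at this idempotent. Then $z\sim eze$, and $ezez'\sim e$ for some word $z'$. Condition (1) gives $ezez'\in\Lambda$, and (3) gives $eze\in\Lambda$. Thus $z\in\Lambda$, and the subgroup is maximal.

Let $X$ be a finite set which generates a subgroup of $H$ as a monoid. Choose a homomorphism $\psi:X^*\to A^*$ with $\psi(x)\in\Lambda$ and $\varphi(\psi(x))=x$ for all $x\in X$. A word $w\in X^*$ represents $1$ if and only if $e\,\psi(w)\sim e$. This is the required reduction.

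Now let $X$ generate all of $H$. Regular languages are closed under left quotients and inverse homomorphisms. So if the class of $e$ is regular, then so is the set of words in $X^*$ representing $1$. Hence $H$ is finite. □

### 3.2 From Groups to Index One

Let $V=\{1,\dots,\ell\}$. We define a homomorphism $\gamma:V^*\to A^*$ and an injective map $\kappa:V^*\to A^+$ by
$$\gamma(v)=a^{\ell+v}b\quad\text{for } v\in V,\qquad\qquad \kappa(w)=a^{\ell}b\,\gamma(w)\,a^{\ell}\quad\text{for } w\in V^*.$$
Since $\gamma(\ell)=a^{2\ell}b$, we have
$$\kappa(w)\,\kappa(w')=\kappa(w\,\ell\,w'). \tag{1}$$
Moreover, if a prefix of $\kappa(w)$ ends with $ba^\ell$, then it equals $\kappa(w_1)$ for some prefix $w_1$ of $w$.

The idea of the next lemma is to split the code of a letter $h$ between the two ends of a word $u$. Both pieces are present wherever the rest of $u$ occurs, but they form the letter $h$ only when $u$ is repeated.

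**Lemma 2** *Let $m\ge 1$ and let $\Pi\subseteq V^*\times V$ be finite. Let $\equiv$ be the least congruence on $V^*$ with $y\equiv(yh)^m y$ for all $(y,h)\in\Pi$, and let*
$$U=\{\,a^\ell b\,\gamma(y)\,a^h\mid (y,h)\in\Pi\,\}.$$
*For every $w\in V^*$, the class of $\kappa(w)$ in $M_{1,m}(U)$ is $\{\kappa(w')\mid w'\equiv w\}$.*

*Proof:* Fix $(y,h)\in\Pi$ and put $u(z)=a^\ell b\,\gamma(z)\,a^h$ for $z\in V^*$. From $a^h a^\ell b=\gamma(h)$ we obtain
$$u(y)^{1+m}=u\big((yh)^m y\big).$$

Consider an occurrence of $u(z)$ in $\kappa(w)$. Its letters $b$ are consecutive occurrences of $b$ in $\kappa(w)$, so it determines a factorization $w=pzq$. Conversely, every factorization $w=pzq$ comes from such an occurrence. This is because each $b$ in $\kappa(w)$ is both preceded and followed by $a^\ell$, and $h\le\ell$.

Replacing this occurrence of $u(z)$ by $u(z')$ turns $\kappa(pzq)$ into $\kappa(pz'q)$. Therefore the steps from $\kappa(w)$ which use $u(y)$ correspond exactly to the replacements of $y$ by $(yh)^my$, or conversely, in $w$. The claim follows by induction on the number of steps. □

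For $m=1$, we apply Lemma 2 to the walks in a graph.

**Proposition 1** *From a finite presentation of a group $G$ one can compute a finite set $U\subseteq A^+$ and a word $e$ such that $G$ has a realization $(\Lambda,\varphi,e)$ in $M_{1,1}(U)$. If $G$ is finite, then the class of $e$ is regular.*

*Proof:* Let $G=\langle X\mid R\rangle$. We may assume that $X$ is nonempty and that every relator is a nonempty word over $X\cup X^{-1}$.

Let $\Gamma$ be the undirected graph with a base vertex $1$ and, for each $x\in X$, a triangle on the vertices $1,x',x''$. The triangles are disjoint apart from the base vertex. We number the vertices so that they form the set $V=\{1,\dots,\ell\}$. In particular, $\ell$ is adjacent to $1$.

A *walk* is a word in $V^+$ whose consecutive letters are adjacent, and a *loop* is a walk from $1$ to $1$. The *label* $\lambda(w)\in G$ of a walk $w$ is the product of the labels of its edges. Here the edge from $x'$ to $x''$ has label $x$, the reverse edge has label $x^{-1}$, and all edges incident with the base vertex have trivial label.

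For $r\in R$, let $c_r\in V^+$ be obtained from $r$ by replacing each $x$ by $1x'x''$ and each $x^{-1}$ by $1x''x'$. Then $c_r1$ is a loop which spells the relator $r$. Write $c_r=y_rh_r$ with $h_r\in V$, and let
$$\Pi=\{(v,v')\mid v \text{ and } v' \text{ are adjacent}\}\ \cup\ \{(y_r,h_r)\mid r\in R\}.$$
Let $\equiv$ and $U$ be given by Lemma 2 with $m=1$.

**Claim** *If $w$ is a loop and $w'\in V^*$, then $w\equiv w'$ if and only if $w'$ is a loop with $\lambda(w')=\lambda(w)$.*

For $(y,h)\in\Pi$, the words $y$ and $yhy$ are walks with the same first vertex, the same last vertex, and the same label. This shows the implication from left to right.

For the converse, we compose walks by identifying the last vertex of the first walk with the first vertex of the second. This composition is compatible with the congruence $\equiv$. The relations $v\equiv vv'v$ allow us to insert and delete backtracks. Hence the $\equiv$-classes of loops form a quotient of the fundamental group of $\Gamma$. The latter is freely generated by the loops $1x'x''1$ for $x\in X$.

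Now compose both sides of $y_r\equiv c_ry_r$ with the reverse of the walk $y_r$, and delete backtracks. This gives $1\equiv c_r1$. Thus every relator of $G$ holds in the group of $\equiv$-classes of loops, and loops with the same label in $G$ are equivalent. This proves the claim.

Let $\Lambda=\{\kappa(w)\mid w\text{ is a loop}\}$, let $\varphi(\kappa(w))=\lambda(w)$, and let $e=\kappa(1)$. If $w$ and $w'$ are loops, then $w\ell w'$ is a loop with label $\lambda(w)\lambda(w')$. By equation (1), $\Lambda$ is a subsemigroup and $\varphi$ is a homomorphism. It is surjective, and $\varphi(e)=1$.

Conditions (1) and (2) of Definition 1 follow from Lemma 2 and the claim. For (3), suppose that $eze$ is a prefix of a word in $\Lambda$. Then $eze=\kappa(w_1)$ for a prefix $w_1$ of some loop. Since $eze$ ends with $\kappa(1)$, the last letter of $w_1$ is $1$. Thus $w_1$ is a loop and $eze\in\Lambda$.

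Finally, if $G$ is finite, then a finite automaton recognizes the loops with trivial label by storing the current vertex and the current label. The class of $e$ is the image of this language under $\kappa$, so it is regular. □

For larger periods, the graph is not needed.

**Proposition 2** *Let $m\ge 2$. From $V$ and $R$ one can compute a set $U\subseteq A^+$ with $|U|\le|V|+|R|$ and a word $e$ such that $H_m(V,R)$ has a realization $(\Lambda,\varphi,e)$ in $M_{1,m}(U)$.*

*Proof:* Let $V=\{1,\dots,\ell\}$ and let $\Pi$ consist of all pairs $(y,h)\in V^*\times V$ with $yh\in V\cup R$. The pairs with $y=\varepsilon$ give $v^m\equiv\varepsilon$ for all $v\in V$, so $V^*/{\equiv}$ is a group. In a group, the relation $y=(yh)^my$ is equivalent to $(yh)^m=1$. Hence $V^*/{\equiv}$ is $H_m(V,R)$.

Let $U$ be given by Lemma 2 and let $\Lambda=\kappa(V^*)$. Define $\varphi(\kappa(w))$ to be the value of the word $w\ell$ in $H_m(V,R)$, and let $e=\kappa(\ell^{\,m-1})$. By equation (1), $\varphi$ is a homomorphism. It is surjective, and $\varphi(e)=1$. Conditions (1) and (2) of Definition 1 follow from Lemma 2. Condition (3) holds because every prefix of a word in $\Lambda$ which ends with $ba^\ell$ belongs to $\Lambda$. □

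### 3.3 From Groups to Index Two

At index two, a step needs two adjacent copies of a word. We therefore use a coding in which every boundary between two letters can be made to lie at the center of a suitable square.

Fix $m\ge 2$, an alphabet $V=\{1,\dots,k\}$, and a finite set $R\subseteq V^+$. Let $H=H_m(V,R)$. For $i\ge 1$, the word
$$[i]=(ab)^i a$$
is called a *block*. In a product of blocks, the factor $aa$ occurs exactly at the boundaries between consecutive blocks. We call these boundaries *junctions*. In particular, the factorization into blocks is unique. If $j\le i$, then $[j]$ is both a prefix and a suffix of $[i]$.

A block $[i]$ is *valid of type* $v\in V$ if $i\ge 2k$ and $i\equiv v\pmod{mk}$. The type of a valid block is unique. Let $\beta:V^*\to A^*$ be the homomorphism given by $\beta(v)=[v+2mk]$. Then $\beta(v)$ is valid of type $v$. We consider the monoid $M_{2,m}(U)$ for
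$$U=\{(ab)^k\}\ \cup\ \{\beta(r)\mid r\in V\cup R\}.$$
The first word of $U$ gives $(ab)^{2k}\sim(ab)^{2k+mk}$. Hence any two valid blocks of the same type are equivalent.

Let $\Lambda$ be the set of all products of at least two valid blocks whose first and last blocks have type $1$. For $w\in\Lambda$, let $\varphi(w)\in H$ be the product of the types of all blocks of $w$. Then $\Lambda$ is a subsemigroup and $\varphi$ is a surjective homomorphism.

**Lemma 3** *If $w\in\Lambda$ and $w\sim w'$, then $w'\in\Lambda$ and $\varphi(w')=\varphi(w)$.*

*Proof:* It suffices to consider a single step.

First, suppose that the step uses $u=(ab)^k$. The words $u^2$ and $u^{2+m}$ do not contain $aa$, so the replaced factor lies within one block $[i]$. This block becomes $[i+mk]$ or $[i-mk]$. In the second case it contained $(ab)^{2k+mk}$, and thus $i-mk\ge 2k$. In both cases the new block is valid and has the same type.

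Next, suppose that the step uses $u=\beta(r)$. The word $u$ begins and ends with $a$. So in every occurrence of a power of $u$ in $w$, the boundaries between the copies of $u$ are junctions of $w$.

If the step replaces $u^2$, then it inserts $u^m=\beta(r^m)$ at the junction in the middle of this square. If it replaces $u^{2+m}=u\,u^m\,u$, then it deletes the middle factor $u^m$, which lies between two junctions. In both cases the first and the last block of $w$ are unchanged, and the sequence of types changes by inserting or deleting $r^m$. Since $r^m=1$ in $H$, the claim follows. □

**Lemma 4** *If $w,w'\in\Lambda$ and $\varphi(w)=\varphi(w')$, then $w\sim w'$.*

*Proof:* For $s,t\in V^*$, write $s\approx t$ if
$$\beta(1\,p\,s\,q\,1)\sim\beta(1\,p\,t\,q\,1)\qquad\text{for all }p,q\in V^*.$$
This is a congruence on $V^*$.

We first show that $v^m\approx\varepsilon$ for all $v\in V$. Consider the junction between $\beta(1p)$ and $\beta(q1)$. Replace the two blocks next to it by valid blocks of the same types which are at least as long as $\beta(v)$. The square $\beta(v)^2$ now occurs with its center at this junction. One step inserts $\beta(v)^m$ there. Restoring the two neighboring blocks gives $\beta(1\,p\,v^m\,q\,1)$, as required.

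Consequently, $V^*/{\approx}$ is a group. For $r\in R$ we have $r^2\approx r^{2+m}$ because $\beta(r)\in U$, and cancellation yields $r^m\approx\varepsilon$. Thus any two words which are equal in $H$ are $\approx$-equivalent.

Replacing each block by the block $\beta(v)$ of the same type, we obtain $w\sim\beta(1s1)$ and $w'\sim\beta(1t1)$ for some $s,t\in V^*$. Since $\varphi(w)=\varphi(w')$, the words $s$ and $t$ are equal in $H$. Hence $s\approx t$ and $w\sim w'$. □

**Proposition 3** *Let $m\ge 2$. From $V$ and $R$ one can compute a set $U\subseteq A^+$ with $|U|\le 1+|V|+|R|$ and a word $e$ such that $H_m(V,R)$ has a realization $(\Lambda,\varphi,e)$ in $M_{2,m}(U)$.*

*Proof:* Take $U$, $\Lambda$, and $\varphi$ as above, and let $e=\beta(1)^m$. Since $m\ge 2$, we have $e\in\Lambda$, and $\varphi(e)=1$. Lemmas 3 and 4 give conditions (1) and (2) of Definition 1.

For (3), suppose that $eze$ is a prefix of a word in $\Lambda$. The word $e$ has a junction after its first block and a junction before its last block. Therefore $eze$ is a product of at least two valid blocks, and its first and last blocks are $\beta(1)$. Thus $eze\in\Lambda$. □

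### 3.4 Groups Presented by Squares and Completing the Proof

It remains to show that the groups $H_2(V,R)$ contain all finitely presented groups. We use the fact that in a wreath product with the group of order two, every diagonal element is a square.

**Lemma 5** *From a finite presentation of a group $G$ one can compute $V$ and $R$ such that $G$ embeds into $H_2(V,R)$.*

*Proof:* Let $x_1,\dots,x_s$ be the generators of $G$. For each $i$, adjoin a new generator $p_i$ together with the relations $p_i^2=(p_ix_i)^2=1$. Each such extension is an amalgamated free product over $\langle x_i\rangle$ with the dihedral group $\langle x_i\rangle\rtimes\langle p_i\rangle$. Hence $G$ embeds into the resulting group $G'$.

The group $G'$ is generated by the elements $p_i$ and $p_ix_i$, all of which have square $1$. Rewriting its presentation in these generators gives
$$G'=\langle\,Y\mid y^2=1\ (y\in Y),\ \ t=1\ (t\in T)\,\rangle$$
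with $Y$ and $T\subseteq Y^+$ finite. Let $\sigma$ be a new letter, and put
$$V=Y\cup\{\sigma\},\qquad R=\{\,y\sigma y'\sigma\mid y,y'\in Y\,\}\ \cup\ \{\,t\sigma\mid t\in T\,\}.$$
Let $H=H_2(V,R)$.

For $y,y'\in Y$, the elements $y$ and $\sigma y'\sigma$ of $H$ have square $1$, and so does their product. They therefore commute. It follows that $\delta(w)=w\,\sigma w\sigma$ defines a homomorphism $\delta:Y^*\to H$. We have $\delta(y^2)=1$ for $y\in Y$ and $\delta(t)=(t\sigma)^2=1$ for $t\in T$. Thus $\delta$ induces a homomorphism $G'\to H$.

To see that it is injective, consider the wreath product $W=(G'\times G')\rtimes\langle\tau\rangle$, where $\tau$ has order two and exchanges the two factors. Map $y\in Y$ to $(y,1)$ and $\sigma$ to $\tau$. Then $y\sigma y'\sigma$ is mapped to $(y,y')$ and $t\sigma$ is mapped to $\tau$. All these images have square $1$, so we obtain a homomorphism $H\to W$. It maps $\delta(g)$ to $(g,g)$ for every $g\in G'$. Hence $\delta$ is injective on $G'$, and $G$ embeds into $H$. □

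We can now prove Theorem 1 and Corollary 3.

*Proof (Theorem 1):* For $(n,m)=(1,1)$, all assertions follow from Proposition 1 and Lemma 1.

Let $m=2$ and $n\in\{1,2\}$. By Lemma 5, the group $G$ embeds into some $H=H_2(V,R)$. Proposition 2 (for $n=1$) or Proposition 3 (for $n=2$) gives a realization $(\Lambda,\varphi,e)$ of $H$ in $M_{n,2}(U)$. Lemma 1 shows that $H$ is the maximal subgroup at the class of $e$, and that the word problem of its finitely generated subgroup $G$ reduces to this class. All constructions are effective. □

*Proof (Corollary 3):* For $(n,m)=(1,1)$, apply Theorem 1 to the infinite cyclic group.

For $m\ge 2$, take $|V|=2$ and $R=\emptyset$. Then $H_m(V,R)$ is the free product of two cyclic groups of order $m$, which is infinite. Propositions 2 and 3 realize it in $M_{n,m}(U)$ with $|U|\le n+1$. By Lemma 1, the class of $e$ is not regular. □

## Conclusion

We showed that finitely many instances of $x=x^2$, of $x=x^3$, or of $x^2=x^4$ can define a two-generator monoid with an undecidable word problem. For the first two identities, imposing all instances gives a finite monoid. The key step is a coding in which a local repetition inserts a letter that was not visible before.

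Our method does not reach $x^2=x^3$. With period one, the coding of Subsection 3.3 makes every letter trivial as soon as it can be inserted, and the graph construction of Subsection 3.2 needs index one. We do not know whether finitely many relations $u^2=u^3$ can produce a non-regular class. For $n\le 2$ and $m\ge 3$, Corollary 3 gives non-regular classes, but we leave the decidability of the word problem open. By Propositions 2 and 3, it is at least as hard as the word problem for the groups $H_m(V,R)$.
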